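# An Exact Law for the Length of the Route to the Period-three Orbit in the Collatz Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the number $N$ of Collatz iterations needed to reach 1 depends on the initial value $X_0$ and on the number $N_\uparrow$ of upward steps. Fu and Wang proposed an approximate logarithmic law for $N$. We prove an exact one: every orbit that reaches 1 satisfies $N=\lceil\log_2(6^{N_\uparrow}X_0)\rceil$. More precisely, the residue $2^N/(6^{N_\uparrow}X_0)$ always lies in $[1,1.41)$, while its value at $X_0=993$ is $1.2531\ldots$. This settles Roosendaal's weak residue conjecture with an explicit constant, together with conjectures of Ruggiero and Luo. The main step is an explicit bound, independent of the length of the orbit, on the sum of the reciprocals of its large terms. Published tables cover the small terms. The same bound shows that every cycle with $s$ odd terms has exactly $\lceil s\log_2 3\rceil$ even terms.

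## I. Introduction

Long orbits of a discrete dynamical system are often described by discarding a small correction at each step. Whether the description remains valid for all time depends on whether those corrections can accumulate. The Collatz map on the positive integers,

$$
M(X)=\begin{cases}3X+1,& X\text{ odd},\\ X/2,& X\text{ even},\end{cases}\tag{1}
$$

is a basic example, in which the discarded term is the $+1$. The Collatz conjecture, which is open, says that every orbit enters the period-three orbit $\{4,2,1\}$.

Much is known about typical orbits. Terras [1] and Everett [2] showed that almost all orbits fall below their initial value. Tao [3] showed that almost all orbits, in logarithmic density, attain almost bounded values. Inselmann [4] proved that almost all orbits follow the expected geometric decay up to a factor $X_0^{\epsilon}$. These results allow exceptional initial values, whereas we seek a law without exceptions.

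Fu and Wang [5] divide the $N$ steps leading to 1 into $N_\uparrow$ up phases and $N_\downarrow$ down phases. Their central formula is the scaling law

$$
N\approx N_\uparrow\left[1+\log_2(3+1/X_0)\right]+\log_2X_0 .\tag{2}
$$

They write it as an equality, but it is an approximation and comes with no error bound. For $X_0=993$ we have $N_\uparrow=32$ and $N=93$, while (2) gives $92.69$.

The quantity governing such laws is Roosendaal's *residue* [6],

$$
R(X_0)=\frac{2^{N_\downarrow}}{3^{N_\uparrow}X_0}.\tag{3}
$$

His weak residue conjecture says that $R$ is bounded. His strong residue conjecture says that its maximum is $R(993)=1.253142\ldots$. Ruggiero [7] conjectured that $N=\lceil\log_2(6^{N_\uparrow}X_0)\rceil$ whenever $N$ is finite, which is equivalent to $R<2$. Luo [8] also conjectured $R<2$, and proved $R<N_\uparrow^{1/9}$ for $N_\uparrow\ge20$. This is the best explicit general bound we know of, and it gives $R<2$ only for $N_\uparrow\le512$.

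In this work we prove that **$1\le R(X_0)<1.41$ for every $X_0$ whose orbit reaches 1**. The exact law follows.

The starting idea is due to Garcia and Tal [9]. Iterates of the map are injective along a non-repeating orbit, and most integers descend, so such an orbit must be sparse. They used this to show that orbits have Banach density zero. Their argument gives a power saving, and a bound on $R$ by some unspecified constant can be extracted from it. Our contribution is an explicit recursion between the scales $Y$ and $Y/3$ that is sharp enough to bring $R$ below 2, and in fact below $\sqrt2$.

Section II fixes the notation. Section III bounds the contribution of large terms and uses no computer data. Section IV combines that bound with published computations to prove the law and its consequences. Section V discusses what remains open.

## II. The Collatz map, direction phases and the residue

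Write $X_n=M^n(X_0)$. As in [5], a step $X\mapsto3X+1$ is an *up phase* and a step $X\mapsto X/2$ is a *down phase*. If the first $n$ steps consist of $s$ up phases and $K$ down phases, multiplying the ratios $X_{i+1}/X_i$ gives

$$
\frac{2^KX_n}{3^sX_0}=\prod_{\substack{0\le i<n\\ X_i\text{ odd}}}\left(1+\frac1{3X_i}\right).\tag{4}
$$

Call $X_0$ *convergent* if its orbit contains 1. In that case $N=N_\uparrow+N_\downarrow$ is the first time with $X_N=1$. The terms before time $N$ are distinct, so (3) and (4) give

$$
R(X_0)=\prod_{x}\left(1+\frac1{3x}\right),\tag{5}
$$

where $x$ runs over the distinct odd terms of the orbit that exceed 1. We take (5) as the definition of $R(X_0)$ when $X_0$ is not convergent. Formula (2) is what results from replacing every $x$ in (5) by $X_0$.

Since $R(2X_0)=R(X_0)$, it suffices to follow odd terms. For odd $x$ let

$$
S(x)=\frac{3x+1}{2^{a(x)}},
$$

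where $2^{a(x)}$ is the largest power of 2 dividing $3x+1$. No value of $S$ is divisible by 3. The *word of length $m$* of $x$ is $(a_1,\dots,a_m)$, where $a_i=a(S^{i-1}(x))\ge1$. Its *weight* is $K=a_1+\dots+a_m$. There are $\binom{K-1}{m-1}$ possible words of length $m$ and weight $K$.

**Definition.** A finite or infinite set $A$ of odd positive integers is a *chain* if:

- at most one element of $A$ is divisible by 3; and
- there is a subset $A'\subseteq A$, with $|A\setminus A'|\le1$, that $S$ maps injectively into $A$.

Three kinds of chain will be used.

1. A segment $x,S(x),\dots,S^{l}(x)$ with distinct terms. Here $A'$ omits the last term.
2. The odd terms of an unbounded orbit. Here $A'=A$.
3. The odd terms of any union of cycles. Here again $A'=A$.

## III. Theoretical analysis

Throughout this section,

$$
q=2^{-3/2},\qquad p=1-q,\qquad \rho=\frac{\sqrt3\,q}{p}=\frac{\sqrt3}{2\sqrt2-1}=0.94729\ldots.
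$$

### A. Counting words

The first lemma is standard [1–3].

**Lemma 1.** The odd integers with a given word of length $m$ and weight $K$ lie in one residue class modulo $2^{K+1}$. Each of them satisfies

$$
S^m(x)\le 3^m2^{-K}x+(3/2)^m-1 .\tag{6}
$$

*Proof.* Induction on $m$ gives

$$
S^m(x)=3^m2^{-K}x+\sum_{i=1}^m3^{m-i}2^{-(a_i+\dots+a_m)} .
$$

Since every $a_i\ge1$, the sum is at most $\frac12\sum_{l=0}^{m-1}(3/2)^l=(3/2)^m-1$. This proves (6).

Also $2^KS^m(x)=3^mx+c$, where the integer $c$ depends only on the word. As $S^m(x)$ is odd, $3^mx+c\equiv2^K \pmod{2^{K+1}}$. This determines $x$ modulo $2^{K+1}$. ∎

The next lemma combines Cramér's exponential tilting with a local bound. The factor $(m-3)^{-1/2}$, which a Chernoff bound would lose, is essential for our constants.

**Lemma 2.** Let $K\ge m\ge4$ and $z_K=2^K/3^{m+1}$. Then

$$
\binom{K-1}{m-1}2^{-K}\le\frac{\sqrt3\,p\,\rho^m}{\sqrt{2\pi q(m-3)}}\;z_K^{1/2}.\tag{7}
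$$

*Proof.* Put $w(K)=\binom{K-1}{m-1}p^mq^{K-m}$. Then

$$
\binom{K-1}{m-1}2^{-K}=w(K)\,(q/p)^m\,2^{K/2}=\sqrt3\,\rho^m\,w(K)\,z_K^{1/2}.
$$

It remains to show that $w(K)\le p/\sqrt{2\pi q(m-3)}$.

Let $r=m-1\ge3$. The ratio $w(K+1)/w(K)=qK/(K-r)$ is at least 1 exactly when $K\le r/p$. Hence $w$ is largest at $K=\ell+1$, where $\ell=\lfloor r/p\rfloor$. Note that $\ell>r/p-1>r$, because $rq>p$.

Stirling's formula with Robbins' error bounds [10] gives

$$
\binom \ell r\le\sqrt{\frac{\ell}{2\pi r(\ell-r)}}\;\frac{\ell^\ell}{r^r(\ell-r)^{\ell-r}} .
$$

Moreover $p^rq^{\ell-r}\le r^r(\ell-r)^{\ell-r}/\ell^\ell$. Therefore

$$
w(\ell+1)\le p\sqrt{\frac{\ell}{2\pi r(\ell-r)}} .
$$

The function $\ell/(\ell-r)$ decreases in $\ell$, and $p/q<2$. So

$$
\frac{\ell}{r(\ell-r)}<\frac{r-p}{r(rq-p)}<\frac1{rq-p}<\frac1{q(m-3)} ,
$$

as required. ∎

### B. A recursion between scales

For a chain $A$ and real $Y>0$, let $\nu(Y)$ be the number of elements of $A$ not exceeding $Y$.

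**Proposition 3.** Let $m\ge4$ and $Y\ge3^{m+4}$, and put $\eta=4\cdot3^{m+1}/Y\le4/27$. Then

$$
\nu(Y)\le\nu(Y/3)+\frac{0.489\,\rho^m\,Y}{\sqrt{(m-3)(1-\eta)}}+2\,(3/2)^m .\tag{8}
$$

*Proof.* For $l\ge0$ let

$$
A_l=\{x\in A:\ S^i(x)\in A'\text{ for }0\le i<l\}.
$$

Then $S^l$ maps $A_l$ injectively into $A$, and it maps $A_l\setminus A_{l+1}$ into $A\setminus A'$. Each set $A_l\setminus A_{l+1}$ thus has at most one element, so $|A\setminus A_m|\le m$.

For $x\in A$ let $K$ be the weight of its word of length $m$. We split the elements $x\le Y$ of $A$ into three cases.

• *Case I: $x\notin A_m$, or $3\mid x$.* There are at most $m+1\le(3/2)^m$ such elements.

• *Case II: $x\in A_m$, $3\nmid x$ and $x\le z_KY$.* By (6), $S^m(x)\le Y/3+(3/2)^m-1$. The images $S^m(x)$ are distinct elements of $A$. Hence there are at most $\nu(Y/3)+(3/2)^m$ such elements.

• *Case III: $x\in A_m$, $3\nmid x$ and $z_KY<x\le Y$.* Here $z_K<1$. Fix the word of $x$. By Lemma 1, the candidates for $x$ are among $L$ consecutive terms of a progression with difference $2^{K+1}$, where

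$$
L\le\frac{(1-z_K)Y}{2^{K+1}}+1 .
$$

One of every three consecutive terms is divisible by 3, so at most $(2L+2)/3$ candidates remain. Since $4\cdot2^K/Y=\eta z_K$, each word contributes at most

$$
\frac{(1-z_K)Y}{3\cdot2^{K}}+\frac43=\frac Y3\,2^{-K}\left[1-(1-\eta)z_K\right].
$$

Summing over words and applying Lemma 2, the number of elements in Case III is at most

$$
\frac Y3\cdot\frac{\sqrt3\,p\,\rho^m}{\sqrt{2\pi q(m-3)}}\sum_{K\ge m,\ z_K<1}\left[z_K^{1/2}-(1-\eta)z_K^{3/2}\right].\tag{9}
$$

Let $z$ be the largest $z_K$ below 1. The bracket is positive whenever $0<z_K<1$, so we may extend the sum over all the values $z,z/2,z/4,\dots$. It then equals

$$
(2+\sqrt2)\,z^{1/2}-\frac{1-\eta}{p}\,z^{3/2}.
$$

For positive $U,V,t$ we have $Ut-Vt^3\le\frac{2}{3\sqrt3}U^{3/2}V^{-1/2}$. Apply this with $t=z^{1/2}$, and use $p(2+\sqrt2)=(3+\sqrt2)/2$. We find that (9) is at most

$$
\frac{2}{9\sqrt{2\pi q}}\left(\frac{3+\sqrt2}{2}\right)^{3/2}\frac{\rho^m\,Y}{\sqrt{(m-3)(1-\eta)}} .
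$$

The constant in front is $0.4888\ldots$. Adding the three cases gives (8). ∎

### C. Summation over scales

For $u>0$ and integers $b\ge8$, define

$$
g(u)=\frac{e^{-u}}{\sqrt u}\cdot\frac{2u+2}{2u+3},\qquad
\varepsilon(b)=1.04\,g\big(0.054\,(b-7.5)\big)+2^{-b}.\tag{10}
$$

With $B=3^b$, we have $\varepsilon(b)=O(B^{-0.049})$.

**Theorem 4.** Let $b\ge8$, and let $A$ be a chain whose elements are all at least $3^b$. Then

$$
\sum_{x\in A}\frac1{3x}\le\varepsilon(b).\tag{11}
$$

*Proof.* For $Z>3^b$ put

$$
I(Z)=\int_{3^b}^Z\frac{\nu(Y)}{Y^2}\,dY .
$$

This is finite, and by monotone convergence it tends to $\sum_{x\in A}1/x$ as $Z\to\infty$. Since $\nu$ vanishes below $3^b$,

$$
\int_{3^b}^Z\frac{\nu(Y/3)}{Y^2}\,dY=\frac13\int_{3^{b-1}}^{Z/3}\frac{\nu(Y)}{Y^2}\,dY\le\frac13I(Z).\tag{12}
$$

For each $m\ge b-4$, apply (8) on the interval $3^{m+4}\le Y<3^{m+5}$. There $\eta$ runs from $4/27$ down to $4/81$. By convexity, $(1-\eta)^{-1/2}\le1+0.57\eta$ on $[0,4/27]$. Hence

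$$
\int_{3^{m+4}}^{3^{m+5}}\frac{dY}{Y\sqrt{1-\eta}}\le\ln3+0.57\cdot\frac8{81}<1.155 .
$$

The last term of (8) contributes

$$
\int_{3^{m+4}}^{3^{m+5}}\frac{2(3/2)^m}{Y^2}\,dY=\frac{4}{243}\,2^{-m}.
$$

Sum over $m$ and use (12) to obtain

$$
\frac23I(Z)\le0.489\cdot1.155\sum_{m\ge b-4}\frac{\rho^m}{\sqrt{m-3}}+\frac{128}{243}\,2^{-b}.
$$

Now divide by 2, let $Z\to\infty$, and put $j=m-3$. We have $\frac12\cdot0.489\cdot1.155\,\rho^3<0.241$, and $\rho<e^{-\gamma}$ for $\gamma=0.054$. Thus

$$
\sum_{x\in A}\frac1{3x}\le0.241\sum_{j\ge b-7}\frac{e^{-\gamma j}}{\sqrt j}+2^{-b}.\tag{13}
$$

The function $e^{-\gamma t}t^{-1/2}$ is convex, so its value at $j$ is at most its integral over $[j-\frac12,j+\frac12]$. The sum on the right of (13) is therefore at most

$$
\gamma^{-1/2}\int_{u_0}^\infty e^{-u}u^{-1/2}\,du,\qquad u_0=\gamma\,(b-7.5).
$$

Differentiation gives

$$
-g'(u)=e^{-u}u^{-1/2}\left[1+\frac{3}{u(2u+3)^2}\right],
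$$

and $g(u)\to0$ as $u\to\infty$. So the integral is at most $g(u_0)$. Finally, $0.241\,\gamma^{-1/2}<1.04$. ∎

Table I lists the values needed below.

**Table I.** Values of (10). The last two columns are rounded upward.

| $b$ | $u_0$ | $g(u_0)$ | $\varepsilon(b)$ |
|---|---|---|---|
| 22 | 0.783 | 0.4034 | 0.420 |
| 40 | 1.755 | 0.1105 | 0.115 |
| 44 | 1.971 | 0.0850 | 0.089 |

**Corollary 5.** Let $X_0$ be convergent, let $b\ge8$, and let $y$ be the first odd term of the orbit that is below $3^b$. Then

$$
R(y)\le R(X_0)\le e^{\varepsilon(b)}R(y).\tag{14}
$$

In particular, $R$ is bounded on the convergent integers.

*Proof.* The odd terms preceding $y$ form a chain, possibly empty, with all elements at least $3^b$. By (5), $R(X_0)/R(y)$ is the product of $1+1/(3x)$ over this chain. Now apply $1+t\le e^t$ and Theorem 4. For fixed $b$ there are only finitely many possible $y$, which gives the last assertion. ∎

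Thus the weak residue conjecture holds without any appeal to computation. Corollary 5 also says more: however long the orbit is, its residue is determined, up to a factor $1+O(B^{-0.049})$, by the first odd term below $B$.

## IV. From published numerical data to all orbits

### A. Numerical input

We use three published finite computations as cited results. No new computation is reported here.

- **(C1)** Every $X_0<10^7$ is convergent and has $\log_2R(X_0)<0.326$ (Ruggiero [7, Sec. 2]; see also [6]).
- **(C2)** Every $X_0\le2.8\times10^{19}$ is convergent with $N<2510$. This comes from Roosendaal's table of delay records [6], which Rozier and Terracol use in the same form [11, Sec. 5].
- **(C3)** Every $X_0<2^{71}$ is convergent (Barina [12]).

Note that $3^{40}<2.8\times10^{19}$ and $3^{44}<2^{71}$.

### B. The exact number of iteration steps

**Theorem 6.** Every convergent $X_0$ satisfies

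$$
1\le R(X_0)<1.41 .\tag{15}
$$

Consequently,

$$
N=\left\lceil\log_2\!\big(6^{N_\uparrow}X_0\big)\right\rceil,\qquad
N_\downarrow=\left\lceil\log_2\!\big(3^{N_\uparrow}X_0\big)\right\rceil,\qquad
N_\uparrow=\left\lfloor\log_6\frac{2^N}{X_0}\right\rfloor.\tag{16}
$$

In the first two formulas, the amount rounded up is less than $1/2$.

*Proof.* The lower bound is immediate from (5).

Let $y$ be the first odd term of the orbit below $3^{40}$, and let $y'$ be the first odd term below $10^7$. By (C2), fewer than 2510 odd terms occur from $y$ up to, but excluding, $y'$. Each of them is at least $10^7$. Therefore (5) and (C1) give

$$
\ln R(y)\le\frac{2510}{3\cdot10^7}+\ln R(y')<0.0001+0.326\ln2<0.2261 .
$$

By Corollary 5 and Table I,

$$
\ln R(X_0)<0.2261+0.115=0.3411<\ln1.41 .
$$

This proves (15).

By (3), $N=\log_2(6^{N_\uparrow}X_0)+\log_2R$, and we now know that $0\le\log_2R<1/2$. Since $N$ is an integer, the first formula in (16) follows. Subtracting $N_\uparrow$ gives the second. The third follows from $2^N/X_0=6^{N_\uparrow}R$ and $1\le R<6$. ∎

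The exact law needs much less than (C2). Suppose we know only (C1), and that $N<10^4$ for all $X_0<3^{22}\approx3.1\times10^{10}$. The same proof with $b=22$ gives

$$
\ln R<0.226+0.001+0.420<\ln2 ,
$$

which is enough for (16). That range was already covered in 1992 by Leavens and Vermeulen [13].

### C. Cycles, unbounded orbits and neighbouring orbits

Theorem 4 also applies to orbits that do not reach 1, should any exist. Call a cycle *nontrivial* if it differs from $\{4,2,1\}$.

**Theorem 7.**

(i) If $X_0$ is not convergent, then $R(X_0)<1.1$. Along an unbounded orbit, the ratio $2^KX_n/(3^sX_0)$ in (4) therefore converges to a limit in $(1,1.1)$.

(ii) For a cycle $C$, let $s_C$ and $K_C$ be its numbers of odd and even terms. Then

$$
\prod_{C\text{ nontrivial}}\frac{2^{K_C}}{3^{s_C}}<1.1 ,\tag{17}
$$

and each factor exceeds 1. In particular, every cycle satisfies $K_C=\lceil s_C\log_23\rceil$.

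*Proof.* By (C3), every term of a non-convergent orbit exceeds $3^{44}$. Its distinct odd terms form a chain. Theorem 4 gives $R(X_0)\le e^{\varepsilon(44)}<e^{0.089}<1.1$. An unbounded orbit has no repeated term, so the right side of (4) increases to $R(X_0)$. This proves (i).

Applying (4) over one period gives

$$
\frac{2^{K_C}}{3^{s_C}}=\prod_{x\in C,\ x\text{ odd}}\left(1+\frac1{3x}\right)>1 .
$$

Distinct cycles are disjoint, and the odd terms of all nontrivial cycles together form a single chain above $3^{44}$. So Theorem 4 gives (17). Hence $0<K_C-s_C\log_23<1$ for every nontrivial cycle. The same inequality holds for $\{4,2,1\}$, where $s_C=1$ and $K_C=2$. ∎

The classical estimate $2^{K_C}/3^{s_C}\le(1+1/(3\min C))^{s_C}$ [14] gives this value of $K_C$ only when $s_C$ is at most about $2\min C$. Theorem 7 has no restriction on the length.

Two regularities observed in earlier numerical work also follow. Lagarias [15] notes, as an experimental fact, that the nearby integers in his tables with equal total stopping time have equal proportions of odd steps. This holds in general.

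**Corollary 8.** Let $X_0\le X_0'\le2X_0$ both be convergent. If they have the same $N$, or the same $N_\downarrow$, then they have the same $N_\uparrow$.

*Proof.* Put $d=N_\uparrow(X_0)-N_\uparrow(X_0')$. By (3), the ratio $X_0'R(X_0')/(X_0R(X_0))$ equals $6^d$ in the first case and $3^d$ in the second. By (15), it lies between $1/1.41$ and $2.82$. Hence $d=0$. ∎

Rozier and Terracol [11] study *paradoxical* orbit segments, which end at or above their starting value although $3^s<2^K$. They observe that $s=\lfloor K\log_32\rfloor$ in every example they find.

**Corollary 9.** Suppose that an orbit segment with $s$ up phases and $K$ down phases has $X_n\ge X_0$ and $3^s<2^K$. Suppose also that the odd terms among $X_0,\dots,X_{n-1}$ are distinct and exceed 1. Then $s=\lfloor K\log_32\rfloor$.

*Proof.* By (4), (5) and Theorems 6 and 7, we have $1<2^K/3^s\le R(X_0)<1.41$. Hence $0<K\log_32-s<1$. ∎

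## V. Summary and discussions

We have replaced the approximate scaling law (2) by the identity

$$
N=\left\lceil N_\uparrow\log_26+\log_2X_0\right\rceil ,
$$

valid for every orbit that reaches 1. The added ones, accumulated over an orbit of any length, change the multiplicative description by a factor below $1.41$. In particular, all integers with given $N_\uparrow$ and $N_\downarrow$ lie in a single window of ratio $1.41$ whose upper end is $2^{N_\downarrow}/3^{N_\uparrow}$. The boundedness of the residue and the tail estimate (11) are proved without computer data. The constants $1.41$ and $1.1$, and the exact formulas derived from them, use (C1)–(C3).

Two problems remain open. First, we have shown that

$$
1.2531<\sup_{X_0}R(X_0)\le1.41 ,
$$

but we have not proved the strong residue conjecture that the supremum is $R(993)$. Longer tables would reduce the upper bound through (14), though slowly, since $\varepsilon(b)$ decays only like a small power of $3^b$. A substantial gain would seem to require control of words longer than those that Lemma 1 can count.

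Second, the law relates $N$ to $N_\uparrow$ without showing that either is finite, so it does not imply the Collatz conjecture. Theorem 7 gives constraints that any counterexample must satisfy.
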